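\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Bd}{B_{\rm d}}
\newcommand{\Bg}{B_{\rm g}}
\newcommand{\II}{\mathrm{II}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{A Sharp Geometrical Analysis of Discretized Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case rate of Matching Pursuit on a discretized parametric dictionary, as a function of the greedy factor and the curvature of the dictionary and of the density radius of the grid. Jacques and De Vleeschouwer bounded this rate for sufficiently fine grids. First, we give the optimal bound, in closed form and for every density, together with the exact radius at which the pursuit can stall. Below this radius, the discrete pursuit is a weak continuous pursuit at every iteration. Second, we find the optimal bound when the grid atoms are refined by gradient ascent, and we approach it with a number of ascent steps that depends neither on the signal nor on the dimension. On fine grids the ascent removes more than half of the discretization loss, and in an explicit regime it removes all of it. Finally, we construct dictionaries on which a single signal decays at these rates at all iterations, up to an arbitrarily small change of the constants.
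\end{abstract}

\section{Introduction}

Matching Pursuit (MP) \cite{MZ} approximates a signal by repeatedly subtracting its projection on the best correlated atom of a dictionary. In many applications the atoms depend smoothly on a few parameters, such as position, scale or frequency. Only a grid of these parameters is searched, and the result is sometimes refined by a local optimization.

Jacques and De Vleeschouwer \cite{JD} analyzed this procedure by treating the dictionary as a Riemannian manifold. Their analysis involves three numbers: the greedy factor $\beta$ of the continuous dictionary, a bound $\K$ on its curvature, and the density radius $\rho$ of the grid. If $\rho<\beta/\sqrt{1+\K}$, they show that the residuals of the discrete pursuit (dMP) with weakness factor $\alpha$ satisfy
\begin{equation}\label{eq:rate}
\|R^mf\|\le(1-\alpha^2B^2)^{m/2}\,\|f\|
\end{equation}
with $B^2=\beta^2-(1+\K)\rho^2$. For the pursuit optimized by gradient ascent (gMP) they obtain $B^2=\beta^2-\frac12(1+\K)\rho^2$, with a number of ascent steps that is unknown and depends on the residual. They point out that their density requirement is only a sufficient one.

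This leaves a natural question: \emph{what is the best $B$ in \eqref{eq:rate}, and for which grids is it positive?} We answer it for both algorithms.

For dMP, the best value is an elementary function $\Bd(\beta,\K,\rho)$. It is positive exactly when $\rho$ is smaller than an explicit radius $\rho_*\ge\sqrt{2\beta/\K}$ (Theorem~\ref{th:d}). With $\kappa=\sqrt{\K^2-1}$, and whenever $\kappa\beta\le\sqrt{1-\beta^2}$, it reads
\[
\Bd=\beta-\big(\beta+\kappa\sqrt{1-\beta^2}\big)\,\frac{1-\cos\K\rho}{\K^2}\qquad(\rho<\rho_*).
\]
The underlying inequality holds signal by signal. It therefore also gives the optimal error floor of dMP on dictionaries that have no positive greedy factor (Corollary~\ref{cor:floor}).

For gMP, the best value is a second function $\Bg$, defined by an elementary integral (Theorem~\ref{th:g}). On fine grids, the factor $\frac12$ of \cite{JD} becomes
\[
\frac12\Big(1-\frac{\beta}{\kappa\sqrt{1-\beta^2}}\Big)_+ .
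\]

Both functions are optimal for the whole sequence of residuals, and not only for one iteration (Theorem~\ref{th:opt}). The extremal dictionaries can be taken to be closed curves in $\Rbb^6$. They exist with any number of parameters when $\kappa\sqrt{1-\beta^2}\ge2$.

Section~2 sets up the geometry and Section~3 recalls the algorithms. Section~4 treats dMP and Section~5 treats gMP. Optimality is proved in Section~6. Section~7 discusses related works, and Section~8 concludes. Two computations are deferred to the appendices.

\section{Dictionary, Curvature and Profiles}

Let $\mathcal S$ be a real Hilbert space. A \emph{dictionary} $\mathcal D=\{g_\lambda:\lambda\in\Lambda\}$ is given by a smooth map from a connected $P$-dimensional manifold $\Lambda$ without boundary into the unit sphere of $\mathcal S$. We assume that the metric $\mathcal G_{ij}=\scp{\partial_ig_\lambda}{\partial_jg_\lambda}$ is positive definite and complete. We write $d_{\mathcal G}$ for its distance, and we parametrize geodesics by arc length.

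The dictionary has \emph{curvature at most} $\K$ if $\|\frac{\ud^2}{\ud s^2}g_{\gamma(s)}\|\le\K$ along every geodesic $\gamma$. Necessarily $\K\ge1$. In \cite{JD}, $\K^{-1}$ is called the condition number. We use throughout the notation
\[
\kappa=\sqrt{\K^2-1},\qquad w(y)=\sqrt{1-y^2},\qquad h_u(\lambda)=\scp{g_\lambda}{u}.
\]

Our analysis rests on one property of $h_u$ along geodesics.

\begin{definition}
A \emph{profile} is a $C^1$ function $h:\Rbb\to\Rbb$ such that $h'$ is $\K$-Lipschitz, $h^2+h'^2\le1$, and the function $c=\sqrt{1-h^2-h'^2}$ satisfies
\begin{equation}\label{eq:star}
|c(s_2)-c(s_1)|\le\kappa\int_{s_1}^{s_2}|h'(s)|\,\ud s\qquad(s_1\le s_2).
\end{equation}
\end{definition}

On an interval where $h$ is monotone, \eqref{eq:star} says that $c$ is a $\kappa$-Lipschitz function of the level $h$. At a critical point, $c=w(h)$.

\begin{lemma}\label{lem:profile}
If $\mathcal D$ has curvature at most $\K$ and $\|u\|\le1$, then $h(s)=h_u(\gamma(s))$ is a profile for every geodesic $\gamma$. Moreover, every sequence of profiles has a subsequence that converges in $C^1_{\rm loc}$ to a profile.
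\end{lemma}

\begin{proof}
Let $x(s)=g_{\gamma(s)}$. The vectors $x$ and $x'$ are orthonormal. Differentiating their scalar products shows that $x''+x$ is orthogonal to both, and that $\|x''+x\|^2=\|x''\|^2-1\le\kappa^2$. Bessel's inequality then gives
\begin{equation}\label{eq:ell}
h^2+h'^2\le1,\qquad |h''+h|\le\kappa\sqrt{1-h^2-h'^2}.
\end{equation}
Since $(c^2)'=-2h'(h''+h)$, the derivative of $\sqrt{c^2+\eta}$ is at most $\kappa|h'|$ in absolute value, for every $\eta>0$. Integrating and letting $\eta\to0$ gives \eqref{eq:star}. Clearly $|h''|\le\K$.

The last assertion follows from the Arzel\`a--Ascoli theorem, since all the conditions of the definition pass to $C^1_{\rm loc}$ limits.
\end{proof}

\section{Continuous and Discrete Matching Pursuits}

For $\Theta\subseteq\Lambda$ and $\alpha\in(0,1]$, a \emph{run} of the weak pursuit on $\Theta$ is any sequence with $R^0f=f$ and
\begin{equation}\label{eq:mp}
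R^{m+1}f=R^mf-\scp{g_{\lambda_m}}{R^mf}\,g_{\lambda_m},\qquad
|\scp{g_{\lambda_m}}{R^mf}|\ge\alpha\sup_{\lambda\in\Theta}|\scp{g_\lambda}{R^mf}|,
\end{equation}
where $\lambda_m\in\Theta$. For $\Theta=\Lambda$ this is the continuous pursuit cMP$(\alpha)$. For a countable grid $\Theta=\Lambda_\ud$ it is dMP$(\alpha)$. The \emph{density radius} of the grid is $\sup_{\lambda\in\Lambda}\inf_{k\in\Lambda_\ud}d_{\mathcal G}(\lambda,k)$. We set
\[
\mu(u)=\sup_{\lambda\in\Lambda}|h_u(\lambda)|,\qquad \mu_\ud(u)=\sup_{k\in\Lambda_\ud}|h_u(k)|,
\]
and we do not assume that these suprema are attained. The \emph{greedy factor} of $\mathcal D$ is $\inf_{\|u\|=1}\mu(u)$.

Each iteration lowers $\|R^mf\|^2$ by the square of the selected coefficient. Hence \eqref{eq:rate} holds as soon as this coefficient is always at least $\alpha B\|R^mf\|$ in absolute value.

\section{Exact Effect of the Discretization}

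In this section and the next, $\mathcal D$ has curvature at most $\K$, the grid has density radius at most $\rho>0$, and $\beta\in(0,1]$ is a fixed number.

\begin{question}
How much of the correlation $\mu(u)$ is guaranteed to survive on the grid?
\end{question}

\subsection{The Fastest Descent from a Maximum}

For $|y|\le\beta$, define
\[
c_\ud(y)=\big(w(\beta)-\kappa(\beta-y)\big)_+,\qquad
V_\ud(y)=\big(1-y^2-c_\ud(y)^2\big)_+^{1/2},\qquad
T_\ud(y_0)=\int_{y_0}^\beta\frac{\ud y}{V_\ud(y)},
\]
with the convention $1/0=\infty$. Note that $V_\ud>0$ on $[0,\beta)$.

\begin{definition}
The \emph{critical radius} is $\rho_*=\rho_*(\beta,\K)=T_\ud(0)$. For $\rho<\rho_*$, the number $\Bd=\Bd(\beta,\K,\rho)\in(0,\beta)$ is the solution of $T_\ud(\Bd)=\rho$. For $\rho\ge\rho_*$ we set $\Bd=0$.
\end{definition}

These quantities have closed forms. Let $A=\beta+\kappa w(\beta)$, so that $A\le\K$. For $t=\beta-y\in[0,\beta]$,
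\begin{equation}\label{eq:V}
V_\ud(y)^2=2At-\K^2t^2+\big(\kappa t-w(\beta)\big)_+^2\ \le\ 2At ,
\end{equation}
and $V_\ud(y)=w(y)$ once $\kappa t\ge w(\beta)$. If $\kappa\beta\le w(\beta)$, integration gives
\begin{equation}\label{eq:closed}
\rho_*=\frac1\K\arccos\Big(1-\frac{\K^2\beta}{A}\Big),\qquad
\Bd=\beta-\frac{A}{\K^2}\,(1-\cos\K\rho)\quad(\rho\le\rho_*).
\end{equation}
If $\kappa\beta>w(\beta)$, the same formula for $\Bd$ holds up to $\rho_1=\frac1\K\arccos\big(1-\frac{\K^2w(\beta)}{\kappa A}\big)$, and
\[
\rho_*=\rho_1+\arcsin\Big(\beta-\frac{w(\beta)}{\kappa}\Big),\qquad
\Bd=\sin(\rho_*-\rho)\quad(\rho_1\le\rho\le\rho_*).
\]
In particular, $\Bd$ is a continuous function of $(\beta,\K,\rho)$.

\begin{proposition}\label{prop:speed}
Let $h$ be a profile with $|h|\le\beta$, and suppose that $h(d)=\beta$ for some $d\ge0$. Then $h'\le V_\ud(h)$ on $[0,d]$, and $d\ge T_\ud(h(0))$.
\end{proposition}

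\begin{proof}
We have $h'(d)=0$. Let $s\in[0,d]$ satisfy $h'(s)>0$, let $s_1\le d$ be the next zero of $h'$, and let $y_1=h(s_1)$. Since $h$ increases on $[s,s_1]$ and $|y_1|\le\beta$, inequality \eqref{eq:star} gives
\[
c(s)\ \ge\ w(y_1)-\kappa\big(y_1-h(s)\big)\ \ge\ w(\beta)-\kappa\big(\beta-h(s)\big).
\]
Thus $c(s)\ge c_\ud(h(s))$, that is, $h'(s)\le V_\ud(h(s))$. Where $h'\le0$, this inequality is trivial.

Now integrate $h'/(V_\ud(h)+\eta)\le1$ over $[0,d]$, and let $\eta\downarrow0$.
\end{proof}

\begin{theorem}\label{th:d}
If $\rho<\rho_*(\beta,\K)$, then every $u\in\mathcal S$ with $\mu(u)\ge\beta\|u\|$ satisfies
\[
\mu_\ud(u)\ \ge\ \frac{\Bd}{\beta}\,\mu(u).
\]
In particular, if the greedy factor of $\mathcal D$ is at least $\beta$, then every run of {\rm dMP}$(\alpha)$ is a run of {\rm cMP}$(\alpha\Bd/\beta)$, and \eqref{eq:rate} holds with $B=\Bd$.
\end{theorem}

\begin{proof}
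Let $u\ne0$. After multiplying $u$ by a nonzero scalar, we may assume that $\sup h_u=\mu(u)=\beta$. Then $\|u\|\le1$.

Choose $\lambda_n$ with $h_u(\lambda_n)\to\beta$, and $k_n\in\Lambda_\ud$ with $d_n=d_{\mathcal G}(k_n,\lambda_n)\le\rho+1/n$. Let $h_n$ be the profile of $h_u$ along a geodesic that starts at $k_n$ and reaches $\lambda_n$ at time $d_n$. By Lemma~\ref{lem:profile}, along a subsequence, $d_n\to d\le\rho$ and $h_n$ converges to a profile $h$ with $|h|\le\beta=h(d)$.

Proposition~\ref{prop:speed} gives $T_\ud(h(0))\le\rho$. Therefore $\mu_\ud(u)\ge h(0)\ge\Bd$. The second assertion follows by taking $u=R^mf$ at each iteration.
\end{proof}

When the maximum is attained and geodesics exist, as assumed in \cite{JD}, the proof only uses segments joining the maximizer to grid points. Completeness is then not needed.

The inequality in \eqref{eq:V} gives $T_\ud(y)\ge\sqrt{2(\beta-y)/A}$ for $0\le y\le\beta$. Hence
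\begin{equation}\label{eq:simple}
\rho_*\ge\sqrt{2\beta/A},\qquad \Bd\ge\beta-\tfrac12A\rho^2,\qquad \Bd^2\ge\beta^2-\beta A\rho^2 .
\end{equation}
Since $\beta A\le\K<1+\K$, Theorem~\ref{th:d} strictly improves both the range and the rate of \cite[Theorem~1]{JD}, for all values of the parameters. For instance, with $\K=2$ the admissible radii are:
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
&$\beta=0.01$&$\beta=0.1$&$\beta=0.5$\\ \hline
$\beta/\sqrt{1+\K}$&0.006&0.058&0.289\\
$\rho_*$&0.107&0.338&0.785\\ \hline
\end{tabular}
\end{center}

\subsection{Dictionaries without a Greedy Factor}

In infinite dimension the greedy factor often vanishes, but Theorem~\ref{th:d} still applies to individual signals. Let $\|f\|_{\mathcal A}=\sup\{\scp fu:\mu(u)\le1\}$ be the atomic norm, that is, the gauge of the closed convex hull of $\pm\mathcal D$. Define
\[
\beta_*=\sup\big(\{0\}\cup\{\beta\in(0,1]:\rho_*(\beta,\K)\le\rho\}\big).
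\]
By \eqref{eq:simple} and \eqref{eq:closed}, we have $\beta_*\le\frac12\K\rho^2$, and $\beta_*\sim\frac12\kappa\rho^2$ as $\rho\to0$ when $\kappa>0$.

\begin{corollary}\label{cor:floor}
Without any assumption on the greedy factor, every run of {\rm dMP}$(\alpha)$ on a signal of finite atomic norm satisfies $\lim_m\|R^mf\|\le\beta_*\|f\|_{\mathcal A}$.
\end{corollary}

\begin{proof}
The residuals of a weak pursuit converge in norm to the projection $u$ of $f$ on the orthogonal complement of the atoms being searched \cite[Theorem~1]{MZ}; see also \cite{Jones}. Thus $\mu_\ud(u)=0$. If $\mu(u)>0$, Theorem~\ref{th:d} with $\beta=\mu(u)/\|u\|$ forces $\rho_*(\beta,\K)\le\rho$. In all cases $\mu(u)\le\beta_*\|u\|$, and so
\[
\|u\|^2=\scp fu\le\beta_*\|f\|_{\mathcal A}\|u\|.\qedhere
\]
\end{proof}

The constant $\beta_*$ is optimal, as we show in Section~6.

\section{Exact Effect of the Gradient Ascent}

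\begin{question}
How much of the loss $\beta-\Bd$ can be recovered by a local optimization of the grid atoms?
\end{question}

\subsection{The Optimized Pursuit}

Given $u\ne0$ and a step size $\tau>0$, set
\[
\phi_0(k)=k,\qquad \phi_{r+1}(k)=\exp_x\Big(\tau\,{\rm sign}\big(h_u(x)\big)\,\frac{\nabla h_u(x)}{\|u\|}\Big)\quad\text{with }x=\phi_r(k),
\]
where ${\rm sign}(0)=0$. This is the geodesic ascent of the score $h_u^2$ from \cite{JD}, with a specific choice of step lengths. Each step has length at most $\tau$. The iterates do not change if $u$ is multiplied by a nonzero scalar.

The algorithm gMP$(\alpha)$ with $N$ ascent steps is \eqref{eq:mp} with $\Theta=\{\phi_N(k):k\in\Lambda_\ud\}$, where the ascent is recomputed at each iteration for $u=R^mf$.

An ascent can be trapped at a critical point, so the relevant profiles now start and end with zero slope. For $0\le y_0<\beta$ and $y\in[y_0,\beta]$, let
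\begin{gather*}
c_{\rm g}(y)=\max\big\{c_\ud(y),\ w(y_0)-\kappa(y-y_0)\big\},\\
V_{\rm g}(y)=\big(1-y^2-c_{\rm g}(y)^2\big)_+^{1/2},\qquad
T_{\rm g}(y_0)=\int_{y_0}^\beta\frac{\ud y}{V_{\rm g}(y)}\ \in(0,\infty].
\end{gather*}

\begin{definition}
For $\rho<\rho_*$, let $\Bg=\inf\big(\{\beta\}\cup\{y_0\in[0,\beta):T_{\rm g}(y_0)\le\rho\}\big)$. For $\rho\ge\rho_*$ we set $\Bg=0$.
\end{definition}

Since $T_{\rm g}\ge T_\ud$, we have $\Bd\le\Bg\le\beta$.

\subsection{Rate of Convergence}

\begin{theorem}\label{th:g}
Let $\rho<\rho_*$ and $0<\epsilon<\Bd$. There is a $\delta>0$, depending only on $(\beta,\K,\rho,\epsilon)$, with the following property. If
\[
0<\tau\le\frac{\delta\tanh(\K\epsilon)}{\K}\qquad\text{and}\qquad N\ge\frac{2}{\tau\delta^2},
\]
then every $u\ne0$ with $\mu(u)\ge\beta\|u\|$ satisfies
\[
\sup_{k\in\Lambda_\ud}|h_u(\phi_N(k))|\ \ge\ \frac{\Bg-\epsilon}{\beta}\,\mu(u).
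\]
In particular, if the greedy factor of $\mathcal D$ is at least $\beta$, then every run of {\rm gMP}$(\alpha)$ is a run of {\rm cMP}$(\alpha(\Bg-\epsilon)/\beta)$, and \eqref{eq:rate} holds with $B=\Bg-\epsilon$.
\end{theorem}

We need two lemmas. The first shows that below the level $\Bg$, the correlation increases in the direction of a nearby maximum. The second makes this uniform.

\begin{lemma}\label{lem:turn}
Let $h$ be a profile with $|h|\le\beta=h(d)$, where $0\le d\le\rho<\rho_*$. If $h'(0)\le0$, then $h(0)\ge\Bg$.
\end{lemma}

\begin{proof}
We may assume that $h(0)<\beta$. Let $y_0=h(s_0)$ be the minimum of $h$ on $[0,d]$. Then $s_0<d$. We also have $h'(s_0)=0$; if $s_0=0$, this uses the hypothesis $h'(0)\le0$. Proposition~\ref{prop:speed}, applied from $s_0$, gives $y_0\ge\Bd>0$.

Let $s\in(s_0,d]$ satisfy $h'(s)>0$, and let $s_2\ge s_0$ be the last zero of $h'$ before $s$. Put $y=h(s)$ and $y_2=h(s_2)$, so that $y_0\le y_2<y$. With $F(t)=w(t)+\kappa t$, inequality \eqref{eq:star} gives
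\[
w(y)\ \ge\ c(s)\ \ge\ F(y_2)-\kappa y .
\]
In particular $F(y)\ge F(y_2)$. Since $F$ is concave, this implies $F(y_2)\ge F(y_0)$. Therefore $c(s)\ge w(y_0)-\kappa(y-y_0)$.

Together with Proposition~\ref{prop:speed}, this shows that $h'\le V_{\rm g}(h)$ on $[s_0,d]$. Integrating as before, we get $T_{\rm g}(y_0)\le d-s_0\le\rho$. Hence $h(0)\ge y_0\ge\Bg$.
\end{proof}

\begin{lemma}\label{lem:margin}
Let $\rho<\rho_*$ and $0<\epsilon<\Bd$. There is a $\delta\in(0,\epsilon/2]$ such that every profile $h$ with $|h|\le\beta$, and with $h(d)\ge\beta-\delta$ for some $d\in[0,\rho+\delta]$, satisfies:
\begin{enumerate}
\item[(a)] $h(0)>0$;
\item[(b)] if $h(0)\le\Bg-\epsilon$, then $h'(0)\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples along a sequence $\delta\to0$. By Lemma~\ref{lem:profile}, they have a limit profile $h$ with $|h|\le\beta=h(d)$ for some $d\in[0,\rho]$. Either $h(0)\le0$, which contradicts Proposition~\ref{prop:speed}, or $h(0)\le\Bg-\epsilon$ and $h'(0)\le0$, which contradicts Lemma~\ref{lem:turn}.
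\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:g}]
Take $\delta$ from Lemma~\ref{lem:margin}. Normalize $u$ as in the proof of Theorem~\ref{th:d}, so that $\sup h_u=\mu(u)=\beta$ and $\|u\|\le1$. Choose $\lambda$ with $h_u(\lambda)\ge\beta-\delta$, and $k\in\Lambda_\ud$ with $d_{\mathcal G}(k,\lambda)\le\rho+\delta$. Write $x_r=\phi_r(k)$. By Lemma~\ref{lem:margin}(a), $h_u(x_0)>0$.

\emph{The correlation increases.} Suppose that $h_u(x_r)>0$. The next step has length $t=\tau|\nabla h_u(x_r)|/\|u\|\le\tau$. Along it, the second derivative of $h_u$ is bounded by $\K\|u\|$. Since $\K\tau\le1$,
\begin{equation}\label{eq:gain}
h_u(x_{r+1})-h_u(x_r)\ \ge\ t\,|\nabla h_u(x_r)|\,(1-\K\tau/2)\ \ge\ \tfrac\tau2\,|\nabla h_u(x_r)|^2 .
\end{equation}
By induction, $h_u(x_r)$ is positive and nondecreasing.

\emph{Below the level $\Bg-\epsilon$, the distance to $\lambda$ does not increase.} Suppose that $d=d_{\mathcal G}(x_r,\lambda)\le\rho+\delta$ and $h_u(x_r)\le\Bg-\epsilon$. Since $h_u$ is 1-Lipschitz, $d\ge\epsilon/2$. Let $\vartheta$ be the angle between $\nabla h_u(x_r)$ and a minimizing geodesic from $x_r$ to $\lambda$. Lemma~\ref{lem:margin}(b) gives $|\nabla h_u(x_r)|\cos\vartheta\ge\delta$. Hence $|\nabla h_u(x_r)|\ge\delta$ and $\cos\vartheta\ge\delta$.

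Let $\II$ be the second fundamental form of the dictionary in $\mathcal S$. For orthonormal tangent vectors $X,Y$ we have $\|\II(X,X)\|\le\K$, and $\|\II(X,Y)\|\le\K$ by polarization. By the Gauss equation, the sectional curvatures are at least $-2\K^2\ge-\omega^2$, where $\omega=2\K$. Toponogov's hinge comparison \cite[Theorem~2.2]{CE}, which is trivial for $P=1$, states that $d'=d_{\mathcal G}(x_{r+1},\lambda)$ satisfies
\[
\cosh\omega d'\ \le\ \cosh\omega d\,\cosh\omega t-\sinh\omega d\,\sinh\omega t\,\cos\vartheta .
\]
The right-hand side is at most $\cosh\omega d$ whenever $\tanh(\omega t/2)\le\tanh(\omega d)\cos\vartheta$. This condition holds, because $\tanh(\omega t/2)\le\K\tau\le\delta\tanh(\K\epsilon)$. Thus $d'\le d$.

\emph{Conclusion.} Suppose that $h_u(x_N)\le\Bg-\epsilon$. Then all the earlier iterates are below this level as well. By induction they stay within distance $\rho+\delta$ of $\lambda$, and their gradients have norm at least $\delta$. Inequality \eqref{eq:gain} then gives $h_u(x_N)>N\tau\delta^2/2\ge1$, which is impossible. The assertion on gMP follows by taking $u=R^mf$.
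\end{proof}

The next proposition measures the gain. It is proved in Appendix~\ref{app:gain}.

\begin{proposition}\label{prop:gain}
Let $\rho<\rho_*$.
\begin{enumerate}
\item[(a)] $\Bg\ge\beta-\frac14\K\rho^2$, and hence $\Bg^2\ge\beta^2-\frac12\beta\K\rho^2$.
\item[(b)] If $\beta<\kappa/\K$, then $\displaystyle\lim_{\rho\to0}\frac{\beta-\Bg}{\beta-\Bd}=\frac12\Big(1-\frac{\beta}{\kappa w(\beta)}\Big)$.
\item[(c)] If $\beta\ge\kappa/\K$ and $\rho<\pi/(2\K)$, then $\Bg=\beta$.
\end{enumerate}
\end{proposition}

By (a), Theorem~\ref{th:g} with a small $\epsilon$ strictly improves \cite[Theorem~2]{JD}. In case (c), the optimized pursuit on a fixed grid comes arbitrarily close to the guarantee of the continuous pursuit.

\section{Optimality}

We now show that $\rho_*$, $\Bd$ and $\Bg$ cannot be improved. In this section, gMP may use any step size $\tau\le1$ and any number $N$ of steps.

\begin{theorem}\label{th:opt}
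Let $\beta,\alpha\in(0,1]$, $\K\ge1$, $\rho>0$ and $0<\epsilon<\beta$. Let $P=1$, or let $P\ge2$ and $\kappa w(\beta)\ge2$. In each of the two cases below there are
\begin{itemize}
\item a compact $P$-dimensional dictionary in $\Rbb^{2P+4}$, with greedy factor at least $\beta-\epsilon$ and curvature at most $\K+\epsilon$,
\item a finite grid of density radius at most $\rho+\epsilon$, and a unit signal $f$,
\end{itemize}
with the stated property.
\begin{enumerate}
\item[(i)] Let $\rho<\rho_*$. Consider either {\rm dMP}$(\alpha)$ with $B=\Bd$, or {\rm gMP}$(\alpha)$ with $B=\Bg$, and let $B<b<1/\alpha$. Then some run of the algorithm satisfies
\[
\|R^mf\|=(1-\alpha^2b^2)^{m/2}\qquad\text{for all }m\ge0.
\]
If $\alpha=1$, every run does.
\item[(ii)] Let $\rho\ge\rho_*$. Then $f$ is orthogonal to all the grid atoms, so that $R^mf=f$ for both algorithms.
\end{enumerate}
\end{theorem}

Since $\Bd$ is continuous, we may apply this theorem at slightly perturbed parameters. Together with Theorem~\ref{th:d}, this gives, for $0<\beta<1<\K$, every $\rho>0$ and every $m$,
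\[
\sup\frac{\|R^mf\|}{\|f\|}=\big(1-\alpha^2\Bd(\beta,\K,\rho)^2\big)^{m/2}.
\]
The supremum is over all runs of dMP$(\alpha)$ with greedy factor at least $\beta$, curvature at most $\K$ and density radius at most $\rho$. In the same way, $\Bg$ is the optimal constant for gMP at each of its points of continuity in this range. Finally, the signal in (ii) has $\|f\|_{\mathcal A}\le1/(\beta-\epsilon)$. So the constant of Corollary~\ref{cor:floor} is optimal too, up to an arbitrarily small change of $\K$ and $\rho$.

The construction has two ingredients. The first is a model manifold whose height function is an extremal profile. The second is a slow rotation of this model, which brings its summit near every direction while its grid points stay poorly correlated with the residuals.

The model is given by the following lemma, proved in Appendix~\ref{app:model}. Let $\Sigma$ be a point if $P=1$ and the unit sphere $S^{P-1}$ otherwise. Let $n=2P+1$, and let $e_0$ be the first basis vector of $\Rbb^n$. Let $\theta_\eta\ge0$ be an even mollifier supported in $[-\eta,\eta]$.

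\begin{lemma}\label{lem:model}
Assume that $P=1$ or $\kappa w(\beta)\ge2$. Let $H$ be an $\ell$-periodic function with Lipschitz derivative, with $|H|\le\beta$, that satisfies \eqref{eq:ell} almost everywhere. For $0<\eta<1$, put $h=(1-\eta)\,H*\theta_\eta$. There are an integer multiple $L$ of $\ell$ and a smooth immersion $Y$ of $(\Rbb/L\Zbb)\times\Sigma$ into the unit sphere of $\Rbb^n$ such that
\begin{itemize}
\item $\scp{Y(s,\sigma)}{e_0}=h(s)$;
\item $Y$ has curvature at most $\K+\eta$;
\item the metric of $Y$ is within a factor $1\pm\eta$ of $\ud s^2+w(h)^2\ud\sigma^2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
We first prove (i).

\medskip
\emph{Step 1: two residuals and two atoms.} Write $\mathcal S=\Rbb^{2P+4}=U\oplus U^\perp$ with $\dim U=2$, and let $\Pi$ be the orthogonal projection on $U$. Put $a=\alpha b$ and $q=\sqrt{1-a^2}$. Choose unit vectors $u_0,u_1\in U$ with $\scp{u_0}{u_1}=q$, and set $z_j=(u_j-qu_{1-j})/a$ for $j=0,1$. Then
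\begin{equation}\label{eq:zig}
\|z_j\|=1,\qquad \scp{z_j}{u_j}=a,\qquad \scp{z_j}{u_{1-j}}=0,\qquad u_j-az_j=qu_{1-j}.
\end{equation}
We take $f=u_0$. It suffices to arrange that the algorithm selects $z_0$ and $z_1$ alternately.

\medskip
\emph{Step 2: the profile and the seeds.} We define $H$ and a closed periodic set $Z\subset\Rbb$, in two cases.

\emph{Oscillating case: dMP, or gMP with $\Bg=\beta$.} Define $H$ on $[0,\rho_*]$ by $T_\ud(H(s))=s$. Extend it to be even about $0$ and odd about $\rho_*$. Let $Z=\{s:|H(s)|\le\Bd\}$.

\emph{Plateau case: gMP with $\Bg<\beta$.} Choose $y_0<b$ with $T=T_{\rm g}(y_0)\le\rho$. Since $T$ is finite, $c_{\rm g}\le w$ on $[y_0,\beta]$. As $c_{\rm g}$ is convex and $w$ is strictly concave, $V_{\rm g}>0$ on $(y_0,\beta)$. By definition, $V_{\rm g}$ vanishes at both endpoints. Moreover, $c_{\rm g}\le w$ near $y_0$ gives $w'(y_0)\ge-\kappa$, that is,
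\begin{equation}\label{eq:plateau}
y_0\le\kappa w(y_0).
\end{equation}
Define $H$ on $[0,T]$ by $\int_{H(s)}^\beta\ud y/V_{\rm g}(y)=s$. Set $H=y_0$ on $[T,T+9]$, and extend $H$ to be even and of period $\ell=2T+9$. Let $Z=[T+\eta,T+9-\eta]+\ell\Zbb$.

In both cases $H$ is $C^1$. On its initial monotone piece, $H'^2=1-H^2-C(H)^2$, where $C\in\{c_\ud,c_{\rm g}\}$ is nonnegative and piecewise affine with slopes in $\{0,\pm\kappa\}$. Hence $H''+H=-C(H)\,C'(H)$ almost everywhere on that piece, which gives \eqref{eq:ell}. This inequality is preserved by reflections and changes of sign. On the plateau it is \eqref{eq:plateau}.

So Lemma~\ref{lem:model} applies. We fix $\eta$ small compared with $\epsilon$, and such that
\[
h(0)\ge\beta-\epsilon/2\qquad\text{and}\qquad|h|<b\ \text{ on }Z.
\]
Every real number is within $\rho+\eta$ of $Z$. In the plateau case, $h$ is constant on $Z$.

\medskip
\emph{Step 3: a loop of frames.} A \emph{frame} is a linear isometry $O:\Rbb^n\to\mathcal S$. We say that it is
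\begin{itemize}
\item of type 0 if $\Pi O=0$;
\item of type 1 if $\Pi O$ vanishes on $e_0^\perp$;
\item of type 2 if the range of $\Pi O$ lies in $\Rbb z_0$ or in $\Rbb z_1$.
\end{itemize}
Since $\dim U^\perp=n+1$, the frames of type 0 form a connected manifold. They are also of types 1 and 2.

Any frame of type 1 or 2 can be joined to a frame of type 0 by a smooth path within its type. Indeed, suppose that $\Pi O$ has rank one, and let $\xi$ be a unit vector orthogonal to its kernel. Then $O\xi=z\sin t+e\cos t$ for some unit vectors $z\in U$ and $e\in U^\perp$ with $e\perp O(\xi^\perp)$. We move $t$ to $0$ and leave $O$ unchanged on $\xi^\perp$.

Let $\mathcal V$ be a finite $\epsilon/2$-net of the unit sphere of $\mathcal S$. For each $v\in\mathcal V$, choose a frame $O_v$ of type 1 with $O_ve_0=v$. This is possible because $\dim(U^\perp\cap v^\perp)\ge n$. Fix a point $Y_0$ of the model. For $j=0,1$, choose a frame $O_j$ with $O_jY_0=z_j$ and $O_j(Y_0^\perp)\subset U^\perp$. It is of type 2.

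We can now build a smooth 1-periodic loop of frames $O(\cdot)$, made of two arcs. The first arc is of type 1 and pauses at every $O_v$. The second arc is of type 2 and pauses at $O_0$ and at $O_1$. The arcs are separated by two pauses at a frame of type 0. Here a \emph{pause} is an interval of positive length on which the loop is constant.

\medskip
\emph{Step 4: the dictionary and the grid.} Choose a smooth nondecreasing function $\chi$ with $\chi(s+L)=\chi(s)+1$. In the plateau case, choose it with $\chi'=0$ outside $[T+4,T+5]+\ell\Zbb$. For a large integer $M$, define
\[
\Lambda=(\Rbb/ML\Zbb)\times\Sigma,\qquad g_{(s,\sigma)}=O\big(\chi(s)/M\big)\,Y(s,\sigma).
\]
The first and second derivatives of $g$ differ from those of $Y$, mapped by the current frame, by terms of order $1/M$, uniformly. For large $M$, therefore, $g$ is an immersion of curvature at most $\K+\epsilon$, and its metric is as close as we wish to that of $Y$. We also take $M$ so large that every pause corresponds to an interval of values of $s$ of length at least $2L+3$.

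During the pause at $O_v$, the dictionary contains an atom whose correlation with $v$ equals $h(0)\ge\beta-\epsilon/2$. Hence the greedy factor is at least $\beta-\epsilon$. During the pause at $O_j$, there is a parameter $k_j$ with $g_{k_j}=z_j$.

The grid consists of $k_0$, $k_1$ and a sufficiently fine finite net of $\{(s,\sigma):s\in Z\}$. By Step~2, its density radius is at most $\rho+\epsilon$.

\medskip
\emph{Step 5: the run.} Let $u=u_j$. Where the frame is of type 1,
\begin{equation}\label{eq:type1}
h_u(s,\sigma)=h(s)\,\scp{Oe_0}{u},\qquad\text{so that}\qquad|h_u(s,\sigma)|\le|h(s)|.
\end{equation}
Where it is of type 2, we have $\Pi g=tz_i$ with $|t|\le1$ and $i\in\{0,1\}$. By \eqref{eq:zig}, we then have $|h_u|\le a$, with equality only if $g=\pm z_j$. In particular, $k_j$ is a local maximum of $h_u$, and the ascent leaves it fixed.

We claim that every atom available to the algorithm either has a frame of type 2 or satisfies $|h_u|<b$.

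For dMP, this follows from \eqref{eq:type1} and $|h|<b$ on $Z$. For gMP with $\Bg=\beta$, it follows from \eqref{eq:type1} and $|h|\le\beta<b$.

It remains to treat the plateau case. An ascent step has length at most 1, so it changes $s$ by at most 2. It therefore cannot cross a slab $I\times\Sigma$ on which $h_u$ is constant, if the interval $I$ has length at least 3. Once the ascent is in such a slab, it stops. The two pauses of type 0 are slabs of this kind, with $h_u=0$. So a seed in the second arc, or in one of these pauses, keeps a frame of type 2.

A seed in the first arc lies above a component of $Z$, which is $[T+\eta,T+9-\eta]$ up to a translation. All the frames above this component are of type 1. Both $h$ and the frame are constant on $[T+\eta,T+4]$ and on $[T+5,T+9-\eta]$. By \eqref{eq:type1}, these two intervals give slabs that confine the ascent to the component, where $|h_u|<b$. This proves the claim.

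All available atoms thus satisfy $|h_u|\le b$, and the available atom $z_j$ has correlation $\alpha b$. It is therefore an admissible choice in \eqref{eq:mp}. If $\alpha=1$, it is the only one up to sign. By \eqref{eq:zig} and induction, $R^mf=q^mu_{m\bmod2}$. This proves (i).

\medskip
\emph{Case (ii).} Use the oscillating profile, and let $Z$ be the set of odd multiples of $\rho_*$. Since the mollifier is even, $h=0$ on $Z$. Every real number is within $\rho_*\le\rho$ of $Z$. Omit the second arc of the loop and the points $k_0,k_1$. By \eqref{eq:type1}, all the grid atoms are orthogonal to $U$, and any unit vector $f\in U$ has the required property.
\end{proof}

The construction has two further consequences.

\paragraph{Optimizing only the best seed.} The experiments of \cite{JD} apply the ascent to the best grid atom only. In our example for dMP$(1)$, this atom is always a local maximum of the score. The simplified algorithm therefore has the same worst case as dMP.

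\paragraph{Orthogonal Matching Pursuit.} The bounds \eqref{eq:rate} of Theorems~\ref{th:d} and~\ref{th:g} also hold for the orthogonal pursuit, since its projection step can only lower the residual. For any fixed number $m$ of iterations, they remain optimal. To see this, let $U$ have an orthonormal basis $v_0,\dots,v_m$, keep $\dim U^\perp=n+1$, and replace Step~1 by
\[
u_0=v_0,\qquad z_j=au_j+qv_{j+1},\qquad u_{j+1}=qu_j-av_{j+1}\qquad(j<m).
\]
Then $u_j-az_j=qu_{j+1}$. Moreover, $\scp{z_j}{u_i}$ equals $aq^{j-i}$ for $i\le j$ and $0$ for $i>j$. Steps 2--5 apply with $m$ special atoms in place of two. Each residual is orthogonal to all the atoms selected before it, so the two pursuits coincide on this run.

\section{Related Works}

The geometric framework, the three parameters $(\beta,\K,\rho)$ and the algorithm gMP are due to Jacques and De Vleeschouwer \cite{JD}. So is the idea behind Theorem~\ref{th:g}: an ascent either approaches the maximizer, or reaches a point that is critical in its direction. They bound the squared correlation by a Taylor expansion, and they give no lower bound. To our knowledge, the optimal constants had not been determined.

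The estimate $\mu_\ud(u)\ge\mu(u)-\frac12\K\rho^2\|u\|$ is an instance of the second-order bounds for convex hulls of samples; see D\"umbgen and Walther \cite{DW} and Lew, Bonalli, Janson and Pavone \cite{LBJP}. It already gives a threshold of order $\sqrt\beta$, and we do not claim this order as new. By \eqref{eq:simple}, Theorem~\ref{th:d} implies this estimate and replaces it by the exact one.

Several of our tools have classical models. Integrating a pointwise derivative bound to compare a supremum with its samples is the method of Bernstein--Szeg\H{o} inequalities and Dubiner distances for polynomial meshes \cite{PV}. Our extremal profiles are the heights of spherical curves made of circular arcs and geodesic segments, like the shortest paths of Dubins \cite{Dubins}. The use of Toponogov's theorem to control Riemannian gradient steps is familiar from \cite{ZS}. The two-atom cycle \eqref{eq:zig} is the usual zigzag of alternating projections.

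Xu and Xu \cite{XX} give sizes of deterministic and random grids that suffice to realize a weak orthogonal greedy algorithm for neural network dictionaries. Janssen, Schaller and Rosenhahn \cite{JSR} study a pursuit with gradient refinement, and their convergence bound is conditional on a weakness ratio that they measure. Klusowski and Siegel \cite{KS} determine the sharp polynomial rate of MP on signals of finite atomic norm in a general dictionary. That problem involves no discretization and is distinct from ours.

\section{Conclusions}

The worst-case behavior of a discretized Matching Pursuit is governed by the time that a spherical curve of bounded curvature needs to descend from a maximum of its height. A free descent gives the rate of dMP. A descent that must end horizontally gives the rate of gMP. Both rates are attained at all iterations, up to an arbitrarily small change of the constants.

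Some points remain open. For a fixed number $P\ge2$ of parameters, we have proved optimality only when $\kappa w(\beta)\ge2$, although the upper bounds hold for every $P$. At a discontinuity of $\Bg$, optimality holds only in the perturbed sense of Theorem~\ref{th:opt}. The number $\delta$ in Theorem~\ref{th:g} comes from a compactness argument, and we have not estimated it. Finally, gMP can stall for $\rho\ge\rho_*$ because the ascent of $h_u^2$ does not leave the zeros of $h_u$. An ascent that tries both $h_u$ and $-h_u$ is not covered by this counterexample.

\appendix

\section{Proof of Proposition~\ref{prop:gain}}\label{app:gain}

Let $0\le y_0<\beta$, and put $A'=\kappa w(y_0)-y_0\le\K$ and $t=y-y_0$. We have the identity
\[
1-y^2-\big(w(y_0)-\kappa t\big)_+^2=2A't-\K^2t^2+\big(\kappa t-w(y_0)\big)_+^2\ \le\ 2A't .
\]
Thus $T_{\rm g}(y_0)=\infty$ unless $A'>0$, which we now assume. Together with \eqref{eq:V}, we get
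\[
V_{\rm g}(y)^2\le\min\{2A(\beta-y),\ 2A'(y-y_0)\}.
\]
Splitting the integral at the point where these two terms are equal gives
\begin{equation}\label{eq:Tg}
T_{\rm g}(y_0)\ \ge\ \sqrt{2(\beta-y_0)\Big(\frac1A+\frac1{A'}\Big)} .
\end{equation}

(a) Since $A,A'\le\K$, the condition $T_{\rm g}(y_0)\le\rho$ implies $\beta-y_0\le\K\rho^2/4$. The bound on $\Bg^2$ follows from $\Bg^2\ge\beta^2-2\beta(\beta-\Bg)$.

(b) The hypothesis means that $\kappa w(\beta)>\beta$. As $y_0\to\beta$, we have $A'\to\kappa w(\beta)-\beta>0$. The positive parts in the identity above and in \eqref{eq:V} then vanish, and the quadratic terms are negligible. So the ratio of the two sides of \eqref{eq:Tg} tends to 1. By (a), $\Bg\to\beta$ as $\rho\to0$. Therefore
\[
\beta-\Bg\ \sim\ \frac{A\rho^2}{2}\cdot\frac{\kappa w(\beta)-\beta}{2\kappa w(\beta)},\qquad\text{while}\qquad\beta-\Bd\ \sim\ \frac{A\rho^2}{2}.
\]

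(c) Let $t_0=A'/\K^2$. Then $\kappa t_0\le w(y_0)$. By the Cauchy--Schwarz inequality,
\[
y_0+t_0=\frac{\kappa\,\big(\kappa y_0+w(y_0)\big)}{\K^2}\le\frac\kappa\K\le\beta .
\]
Hence $T_{\rm g}(y_0)\ge\int_0^{t_0}(2A't-\K^2t^2)^{-1/2}\,\ud t=\pi/(2\K)>\rho$. This holds for every $y_0$, so $\Bg=\beta$.\qed

\section{Proof of Lemma~\ref{lem:model}}\label{app:model}

The triples $(h,h',h'')$ that satisfy \eqref{eq:ell} form a closed convex set containing $0$. Hence the smooth function $h$ satisfies \eqref{eq:ell}. Moreover, $|h|<\beta$ and $c=\sqrt{1-h^2-h'^2}>0$.

\paragraph{The curve.} Write $w=w(h(s))$, and identify $\Rbb^2$ with $\mathbb C$. Let $\varphi'=c/w^2$ and $\zeta=we^{i\varphi}$. The curve $x=(h,\zeta)$ lies on $S^2$, and $\|x'\|^2=(h'^2+c^2)/w^2=1$.

Complete $x,x'$ to an orthonormal basis of $\Rbb^3$ with a vector $\nu$, and write $x''=-x+k\nu$. The first coordinate $\nu_0$ of $\nu$ satisfies $|\nu_0|=c>0$ and $h''+h=k\nu_0$. By \eqref{eq:ell}, $|k|\le\kappa$. For $P=1$ we take $Y=x$, which has curvature at most $\K$.

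\paragraph{Higher dimensions.} For $P\ge2$, set
\[
Y(s,\sigma)=\big(h(s),\ \zeta(s)\otimes\sigma\big)\ \in\ \Rbb\oplus(\Rbb^2\otimes\Rbb^P)=\Rbb^n .
\]
Its metric is $\ud s^2+w^2\ud\sigma^2$. At a given point, identify $\Rbb^3$ with $\Rbb\oplus(\Rbb^2\otimes\sigma)$. For a unit vector $X\perp\sigma$, the tangent vector $\hat X=X/w$ has unit length. The second derivatives of $Y$ in the directions $\partial_s$ and $\hat X$, taken along great circles of $\Sigma$, are
\[
-Y+k\nu,\qquad \frac{\zeta'\otimes X}{w},\qquad \frac{-Y+he_0}{w^2}.
\]
Removing the tangential and radial components gives the second fundamental form $\II_0$ of $Y$ in the unit sphere:
\[
\II_0(\partial_s,\partial_s)=k\nu,\qquad
\II_0(\partial_s,\hat X)=\frac{c}{w^2}\,ie^{i\varphi}\otimes X,\qquad
\II_0(\hat X,\hat X)=\frac{h\nu_0}{w^2}\,\nu .
\]
The middle vector is orthogonal to $\nu$. We also have $c/w^2\le1/w(\beta)\le\kappa/2$.

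Every unit tangent vector has the form $\xi=\pm\sqrt p\,\partial_s+\sqrt{1-p}\,\hat X$ with $p\in[0,1]$. Therefore
\[
\|\II_0(\xi,\xi)\|^2\ \le\ \kappa^2\Big[\Big(p+\frac{1-p}{2}\Big)^2+p(1-p)\Big]\ =\ \kappa^2\Big[1-\frac34(1-p)^2\Big]\ \le\ \kappa^2 .
\]
Along a geodesic with velocity $\xi$, the acceleration in $\Rbb^n$ has squared norm $1+\|\II_0(\xi,\xi)\|^2\le\K^2$.

\paragraph{Closing the model.} The increment $\varphi(s+\ell)-\varphi(s)$ does not depend on $s$. Replace $\varphi(s)$ by $\varphi(s)+\eta's$, with $\eta'$ arbitrarily small, so that this increment lies in $2\pi\mathbb Q$. Then $Y$ is periodic in $s$, with a period $L$ that is an integer multiple of $\ell$. Its first coordinate is unchanged. Up to a rotation at each point, its first and second derivatives change by terms of order $\eta'$, uniformly. For small $\eta'$, this gives the stated bounds on the metric and on the curvature.\qed

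\end{document}
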